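\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\Deg}{\operatorname{Deg}}
\numberwithin{equation}{section}
\begin{document}
\title{Bishop--Gromov comparison, Poincar\'e inequality and sharp Gaussian estimates for non-negatively curved graphs without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Bishop--Gromov inequality for weighted graphs satisfying the Bakry--\'Emery condition $CD(n,0)$. In the canonical distance of the Laplacian, $V(x,R)/V(x,r)\le(1+o(1))(R/r)^n$, where the error depends only on $n$ and on the ratio of $r$ to the longest edge. The exponent is optimal for every $n\ge2$. We also obtain the Poincar\'e inequality, two-sided Gaussian estimates with the constant $4\pm\varepsilon$, and the parabolic Harnack inequality above an optimal scale. No constant depends on the degrees, the weights or the measure. Under $CD(\infty,0)$ we show that volume doubling is equivalent to diffusivity of the heat flow, and that either property implies these last three estimates.
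\end{abstract}

\section{Introduction}

On a complete $n$-dimensional manifold with non-negative Ricci curvature, the Bishop--Gromov theorem gives
\begin{equation}\label{eq:bg0}
\frac{V(x,R)}{V(x,r)}\le\Big(\frac Rr\Big)^n,\qquad R\ge r>0,
\end{equation}
and Li and Yau \cite{LY} proved a parabolic Harnack inequality and the bounds
\begin{equation}\label{eq:ly0}
\frac{c}{V(x,\sqrt t)}e^{-\frac{d(x,y)^2}{(4-\varepsilon)t}}\le p_t(x,y)\le\frac{C}{V(x,\sqrt t)}e^{-\frac{d(x,y)^2}{(4+\varepsilon)t}}.
\end{equation}
The constants depend only on $n$ and $\varepsilon$. If one gives up the precise constants, the Gaussian bounds and the Harnack inequality are each equivalent to volume doubling together with the Poincar\'e inequality \cite{Gr,SC}. Delmotte \cite{De} proved this equivalence for graphs satisfying the ellipticity condition $\Delta(\alpha)$: every edge, and a loop at every vertex, has transition probability at least $\alpha$.

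Building on \cite{BHLLMY}, Horn, Lin, Liu and Yau \cite{HLLY} showed that all of Delmotte's properties follow from $\Delta(\alpha)$ and the exponential curvature condition $CDE'(n,0)$. The curvature hypothesis has since been weakened several times. M\"unch \cite{M2} introduced a modified heat equation and proved doubling for finite graphs under $CD(n,0)$. Russ and Pajot \cite{RP} extended this to infinite graphs of bounded geometry. The condition $CD(\infty,0)$ was treated by Blachar, Pajot and Salez \cite{BPS} for edge-regular graphs, and by Guo, Huang and Huang \cite{GHH}, who proved doubling and the Poincar\'e inequality for unweighted graphs of bounded degree. Most recently, Ding, Liu and Zhou \cite{DLZ} obtained doubling, Harnack and Li--Yau inequalities under $CD(\infty,0)$, for chains with transition probabilities bounded below and measure bounded above and below. They also found the optimal growth exponent in terms of the maximal degree.

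In all of these results the constants depend on a lower bound for the transition probabilities or an upper bound for the degree. Neither bound follows from $CD(n,0)$, as Section \ref{sec:ex} shows. These results also do not give the comparison \eqref{eq:bg0} or the constant $4$ in \eqref{eq:ly0}. A Bishop--Gromov type theorem is known for normalized birth--death chains \cite{HM}.

In this paper we remove the ellipticity assumption and recover the Riemannian constants. We use the canonical distance $\rho$, which appears in \cite{HLLY} in connection with diameter bounds. The only remaining parameter of the graph is a unit of length, the largest $\rho$-length $\ell$ of an edge. Under $CD(n,0)$ we prove
\[
\frac{V(x,R)}{V(x,r)}\le\Big(1+C(n)\sqrt{\tfrac{\ell}{r}\log\tfrac r\ell}\,\Big)\Big(\frac Rr\Big)^n,\qquad R\ge r\ge C(n)\,\ell,
\]
together with versions of the other three properties whose constants are likewise independent of the graph. The sharp Gaussian bounds appear to be new even in the settings of \cite{HLLY}, \cite{GHH} and \cite{DLZ}.

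Our main tool is M\"unch's modified heat equation. Without ellipticity, two steps in the earlier proofs break down. One cannot integrate a Harnack inequality along a path, and the function $\rho(x,\cdot)$ need not have controlled gradient, so there are no obvious cutoff functions. We replace the first step by a gradient estimate of Hamilton type. For the second, we bound the packing numbers of $\rho$ before knowing anything about volumes, and then build a substitute for $\rho(x,\cdot)$ as a soft maximum of a controlled number of functions. The comparison theorem then follows from an almost monotone quantity along the flow.

Section \ref{sec:statement} contains the notation and the main results. Section \ref{sec:flow} studies the two heat flows. Volume doubling and the Bishop--Gromov inequality are proved in Section \ref{sec:vol}, and the Gaussian, Poincar\'e and Harnack inequalities in Section \ref{sec:gauss}. Section \ref{sec:ex} gives examples showing sharpness.

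\section{Preliminaries and statement of main results}\label{sec:statement}

\subsection{Laplace operators on graphs}

Let $G=(V,E)$ be a connected, locally finite graph with at least two vertices, symmetric edge weights $\omega_{xy}>0$ and a measure $\mu:V\to(0,\infty)$. Put $q(x,y)=\omega_{xy}/\mu(x)$, $\nabla_{xy}f=f(y)-f(x)$, and
\[
\Delta f(x)=\sum_{y\sim x}q(x,y)\nabla_{xy}f,\qquad \Gamma(f,g)(x)=\frac12\sum_{y\sim x}q(x,y)\nabla_{xy}f\,\nabla_{xy}g .
\]
We write $\Gamma(f)=\Gamma(f,f)$ and $\Deg(x)=\sum_{y\sim x}q(x,y)$. As in \cite{HLLY} we assume that $D_\mu=\sup_x\Deg(x)$ is finite. This is used only qualitatively, and no constant in the two main theorems depends on $D_\mu$.

The semigroup $P_t=e^{t\Delta}$ has a symmetric kernel, $P_tf(x)=\sum_yp_t(x,y)f(y)\mu(y)$, and $P_t1=1$. The number of jumps of the associated walk is dominated by a Poisson variable. Hence $P_t$ also acts on functions with bounded differences along edges, and for these $P_tf-f=\int_0^tP_\tau\Delta f\,d\tau$ is bounded.

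\subsection{Curvature and the canonical distance}

Let $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. For $0<n\le\infty$, the graph satisfies $CD(n,0)$ if $\Gamma_2(f)\ge\frac1n(\Delta f)^2$ for all $f$. The condition $CDE'(n,0)$ implies $CD(n,0)$ \cite{M1}.

Set $[f]=\sup_x\sqrt{\Gamma(f)(x)}$. The \emph{canonical distance} and the \emph{mesh} are
\[
\rho(x,y)=\sup\{f(y)-f(x):[f]\le1\},\qquad \ell=\sup_{x\sim y}\rho(x,y).
\]
Truncation does not increase $[f]$, and the supremum defining $\rho$ is attained by pointwise compactness. If $d$ is the graph distance, then
\begin{equation}\label{eq:rho}
\rho\ge\sqrt{2/D_\mu}\;d,\qquad \rho(x,y)\le\sqrt{2/q(x,y)}\quad(x\sim y).
\end{equation}
Throughout, $B(x,r)=\{y:\rho(x,y)\le r\}$ and $V(x,r)=\mu(B(x,r))$. Balls are finite by \eqref{eq:rho}.

We assume $\ell<\infty$. Multiplying $\mu$ by a constant rescales $\rho$ and preserves $CD(n,0)$, so \emph{we normalize $\ell=1$}. For general $\ell$, read $r/\ell$ for a length $r$ and $t/\ell^2$ for a time $t$. With this normalization,
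\begin{equation}\label{eq:edge}
|\nabla_{xy}f|\le[f]\qquad(x\sim y).
\end{equation}

\subsection{Main results}

\begin{definition}
We consider the following properties.
\begin{enumerate}
\item[$(D)$] \textbf{Diffusivity.} There is $\kappa\ge1$ such that $\|P_\tau f-f\|_\infty\le\kappa\sqrt t\,[f]$ whenever $[f]<\infty$ and $t\ge\max\{\tau,1\}$.
\item[$(DV)$] \textbf{Volume doubling.} There are $C,r_0\ge1$ such that $V(x,2r)\le CV(x,r)$ for all $x$ and all $r\ge r_0$.
\item[$(P)$] \textbf{Poincar\'e inequality.} There is $C$ such that for all $x$, all $R\ge C$ and all $f$,
\[
\sum_{y\in B(x,R)}|f(y)-\bar f|^2\mu(y)\le CR^2\sum_{y,z\in B(x,2R)}\omega_{yz}(f(y)-f(z))^2,
\]
where $\bar f$ is the $\mu$-mean of $f$ on $B(x,R)$.
\item[$(G)$] \textbf{Sharp Gaussian estimate.} For each $\varepsilon\in(0,1)$ there are $c,C>0$ such that, if $t\ge C$ and $\rho=\rho(x,y)\le ct$, then
\[
\frac{c\,e^{-\frac{\rho^2}{(4-\varepsilon)t}}}{V(x,\sqrt t)}\le p_t(x,y)\le C\Big(\frac1{V(x,\sqrt t)}+\frac{e^{-ct}}{\min\{\mu(x),\mu(y)\}}\Big)e^{-\frac{\rho^2}{(4+\varepsilon)t}}.
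\]
\item[$(\mathcal H)$] \textbf{Harnack inequality.} For all $\eta\in(0,1)$ and $0<\theta_1<\theta_2<\theta_3<\theta_4$ there are $c_0,C>0$ with the following property. Let $B=B(x,R)$, where $R\ge C$ and
\begin{equation}\label{eq:atom}
\min_{y\in B}\mu(y)\ge e^{-c_0R}\,V(x,R).
\end{equation}
Suppose that, for $0\le t\le\theta_4R^2$, the function $u$ is continuous in $t$ and non-negative on $B$ and its neighbors, and solves $\partial_tu=\Delta u$ in $B$. Then $\sup_{Q^-}u\le C\inf_{Q^+}u$, where
\[
Q^-=[\theta_1R^2,\theta_2R^2]\times B(x,\eta R),\qquad Q^+=[\theta_3R^2,\theta_4R^2]\times B(x,\eta R).
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:A}
Suppose $G$ satisfies $CD(n,0)$ with $n<\infty$.
\begin{enumerate}
\item[1)] There is $C=C(n)$ such that, for all $x$ and all $R\ge r\ge C$,
\begin{equation}\label{eq:bg}
\frac{V(x,R)}{V(x,r)}\le\Big(1+C\sqrt{\frac{\log r}r}\Big)\Big(\frac Rr\Big)^n .
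\end{equation}
\item[2)] The properties $(D)$, $(DV)$, $(P)$, $(G)$ and $(\mathcal H)$ hold, with constants depending only on $n$ and the parameters $\varepsilon,\eta,\theta_i$.
\end{enumerate}
\end{theorem}

The exponent in \eqref{eq:bg} is optimal for every $n\ge2$ (Example \ref{ex:1}). The lower bound on $r$, the second term in $(G)$ and condition \eqref{eq:atom} cannot be omitted (Example \ref{ex:2}). We do not know whether the error term in \eqref{eq:bg} is optimal.

\begin{theorem}\label{th:B}
Suppose $G$ satisfies $CD(\infty,0)$. Then $(D)$ and $(DV)$ are equivalent, and either one implies $(P)$, $(G)$ and $(\mathcal H)$. The constants in each conclusion depend only on those in the hypothesis and on $\varepsilon,\eta,\theta_i$.
\end{theorem}

Here is what these theorems give in the elliptic settings studied before. We use \cite[Theorem 1.1]{DLZ}: if $D_\mu\le1$, $q\ge\alpha>0$ on all edges, $\sup\mu/\inf\mu<\infty$ and $CD(\infty,0)$ holds, then $\mu$ is doubling for the graph distance.

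\begin{corollary}\label{cor:ell}
Suppose that, before normalizing the mesh, $D_\mu\le1$ and $q\ge\alpha>0$ on all edges. Assume either $CD(n,0)$ with $n<\infty$, or $CD(\infty,0)$ and $\sup\mu/\inf\mu<\infty$. Then $(G)$ holds without the term containing $e^{-ct}$, and $(\mathcal H)$ holds without \eqref{eq:atom}. The constants may now depend on $\alpha$ and, in the second case, on $\sup\mu/\inf\mu$.
\end{corollary}

\begin{proof}
By \eqref{eq:rho}, $\rho$ and $d$ are comparable. So $(DV)$ holds, by Theorem \ref{th:A} or by \cite{DLZ}, and Theorem \ref{th:B} applies. Each vertex has at most $1/\alpha$ neighbors, and $\mu(y)\le\mu(x)/\alpha$ for $y\sim x$. Hence $V(y,r_0)\le C\mu(y)$, and by doubling $V(y,r)\le Cr^\nu\mu(y)$ for some $\nu$ and all $r\ge1$. This absorbs the extra term in $(G)$ and gives \eqref{eq:atom} for large $R$.
\end{proof}

\begin{remark}
Theorem \ref{th:A} contains the main theorem of \cite{HLLY}. Under $\Delta(\alpha)$ the distances $\rho$ and $d$ are comparable, and bounded scales cause no difficulty. We therefore get doubling and a Poincar\'e inequality with a fixed dilation for $d$-balls. The usual covering argument \cite{Ba} reduces the dilation to $2$, and Delmotte's theorem supplies the discrete-time statements.
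\end{remark}

\section{The heat flow and the modified heat flow}\label{sec:flow}

In Sections \ref{sec:flow}--\ref{sec:gauss} we assume $CD(\infty,0)$. Unless stated otherwise, $c$, $C$ and the meaning of ``large'' depend only on $\kappa$ and on the parameters in the statement being proved.

\subsection{The heat semigroup}

\begin{lemma}\label{lem:max}
Let $L_tg(x)=\sum_{y\sim x}a_t(x,y)\nabla_{xy}g$ with $0\le a_t\le2q$, and let $b$ be bounded on $[0,T]\times V$. If $g$ is $C^1$ in $t$ and bounded above on $[0,T]\times V$, $g_0\le0$, and $\partial_tg\le L_tg+bg$, then $g\le0$.
\end{lemma}

\begin{proof}
Let $K=2D_\mu+\|b\|_\infty$ and $h=e^{Kt}g$. Then $\partial_th\le(L_t+b+K)h$. The operator on the right has non-negative entries and row sums at most $2K$. So $\sup_x(h_t)_+\le2K\int_0^t\sup_x(h_\tau)_+\,d\tau$, and Gronwall's lemma applies.
\end{proof}

The next estimates are standard; see \cite{BL,LL}.

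\begin{lemma}\label{lem:lin}
We have $[P_tf]\le[f]$ and $[P_tf]\le\|f\|_\infty/\sqrt{2t}$. If $CD(n,0)$ holds with $n<\infty$, then $(D)$ holds with $\kappa=\max\{1,\sqrt{2n}\}$.
\end{lemma}

\begin{proof}
By truncation we may take $f$ bounded. The function $F(\tau)=P_\tau\Gamma(P_{t-\tau}f)$ satisfies $F'=2P_\tau\Gamma_2(P_{t-\tau}f)\ge\frac2n(\Delta P_tf)^2$. Hence
\[
\Gamma(P_tf)+\tfrac{2t}n(\Delta P_tf)^2\le P_t\Gamma(f),\qquad P_tf^2-(P_tf)^2=2\int_0^tF\ge2t\,\Gamma(P_tf).
\]
For the last claim, integrate $|\partial_tP_tf|\le\sqrt{n/(2t)}\,[f]$.
\end{proof}

\begin{lemma}\label{lem:conc}
Assume $(D)$. Let $[f]\le1$, $t\ge\max\{\tau,1\}$, $h\in\mathbb R$ and $S\subset\{f\ge f(x)+h\}$. Then
\begin{align}
P_\tau\one_S(x)&\le Ce^{-h/\sqrt t},\label{eq:c1}\\
P_\tau\one_S(x)&\le e^{-h+(\kappa+e)t},\label{eq:c2}\\
P_\tau\one_S(x)&\le C_\delta\,e^{-(1-2\delta)h^2/(4t)}\qquad\text{if }0<\delta\le\tfrac12,\ 0\le h\le\delta t.\label{eq:c3}
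\end{align}
In particular these bounds hold for $S=B(z,r)$ and $h\le\rho(x,z)-r$.
\end{lemma}

\begin{proof}
We may take $f$ bounded. For $\lambda>0$ put $g=\lambda P_\tau f+\lambda^2e^\lambda\tau$. Then $[g]\le\lambda$. By \eqref{eq:edge} and the inequality $e^a-1-a\le e^{|a|}a^2/2$,
\[
e^{-g}\Delta e^g\le\Delta g+e^\lambda\Gamma(g)\le\partial_\tau g .
\]
Thus $P_\tau e^{\lambda f}\le e^g$ by Lemma \ref{lem:max}, and $(D)$ gives
\[
P_\tau\one_S(x)\le\exp(-\lambda h+\lambda\kappa\sqrt t+\lambda^2e^\lambda t).
\]
Take $\lambda=1/\sqrt t$, $\lambda=1$ and $\lambda=h/(2t)$ in turn. In the last case use $e^\lambda\le1+\delta$ and $\lambda\kappa\sqrt t\le\delta\lambda^2t+\kappa^2/(4\delta)$. For the final assertion choose $f$ with $f(z)-f(x)=\rho(x,z)$.
\end{proof}

\subsection{The modified heat equation}

The equation below, its gradient bound, its Li--Yau inequality and the idea of comparing it with $P_t$ through exponentials are due to M\"unch \cite{M2}; see also \cite{RP,GHH}. We give the proofs in order to check that only the mesh enters. Part (b) is modelled on Hamilton's estimate \cite{Ha}.

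\begin{proposition}\label{pro:flow}
Let $u_0\le0$ and $[u_0]\le\zeta\le\frac12$. The equation $\partial_tu=\Delta u+\Gamma(u)$ has a solution with $u-u_0\in C^1([0,\infty),\ell^\infty(V))$, and the following hold.
\begin{enumerate}
\item[(a)] $[u_t]\le\zeta$ and $P_tu_0\le u_t\le0$.
\item[(b)] $[\sqrt{1-u_t}\,]\le1/(2\sqrt t)$.
\item[(c)] $e^{(1+\zeta)u_t}\le P_te^{(1+\zeta)u_0}$.
\item[(d)] If $[f]\le\frac12$ and $u_0\le f$, then $u_t\le P_tf+t[f]^2$.
\item[(e)] Under $CD(n,0)$, $-\Delta u_t\le n/(2t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $v\mapsto\Delta(u_0+v)+\Gamma(u_0+v)$ is a continuous quadratic polynomial on $\ell^\infty(V)$, so a local solution exists. As long as $[u_t]\le1$, the operator $L=\Delta+2\Gamma(u_t,\cdot)$ has coefficients $q(x,y)(1+\nabla_{xy}u_t)\in[0,2q]$ by \eqref{eq:edge}. The definition of $\Gamma_2$ gives
\begin{equation}\label{eq:ids}
(\partial_t-L)u=-\Gamma(u),\quad(\partial_t-L)\Gamma(u)=-2\Gamma_2(u),\quad(\partial_t-L)\Delta u=2\Gamma_2(u).
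\end{equation}

(a) Lemma \ref{lem:max} gives $[u_t]\le\zeta$ and $u_t\le0$ as long as $[u_t]\le1$. By continuity these bounds persist. Then $\partial_tu$ stays bounded and the solution is global. Since $\partial_tu\ge\Delta u$, we also get $u_t\ge P_tu_0$.

(b) By \eqref{eq:ids}, $(\partial_t-L)(t\Gamma(u)+u)\le0$, so $t\Gamma(u)\le-u$. Put $w=\sqrt{1-u}$. For $y\sim x$, both $w(x)^2$ and $w(y)^2$ are at least $-u(x)$. Hence $2\sqrt{-u(x)}\,|\nabla_{xy}w|\le|\nabla_{xy}u|$, and $\Gamma(w)(x)\le1/(4t)$ if $u(x)<0$. If $u(x)=0$, then $\Gamma(u)(x)=0$ and so $\Gamma(w)(x)=0$.

(c) Put $\gamma=1+\zeta$. From $e^a-1-a\ge\frac{a^2}2(1-\frac{|a|}3)$ we get
\[
e^{-\gamma u}(\partial_t-\Delta)e^{\gamma u}\le\gamma\Gamma(u)\big(1-\gamma(1-\gamma\zeta/3)\big)\le0,
\]
because $\gamma^2\le3$. Now apply Lemma \ref{lem:max}.

(d) The function $v=P_tf+t[f]^2$ satisfies $\partial_tv\ge\Delta v+\Gamma(v)$ by Lemma \ref{lem:lin}. So $\partial_t(u-v)\le\Delta(u-v)+\Gamma(u+v,u-v)$, and Lemma \ref{lem:max} applies.

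(e) By \eqref{eq:ids}, $g=-t\Delta u-\frac n2$ satisfies $\partial_tg\le Lg+\frac2n(\Delta u)g$. Hence $g\le0$.
\end{proof}

All our lower bounds come from the next estimate.

\begin{proposition}\label{pro:hit}
Assume $(D)$. Let $0<\delta\le\frac12$, $t\ge1$, $[g]\le1$ and $g(x)\le0$. Put $a=\rho(x,y)^2/t$. If $r\ge\max\{8\kappa\delta^{-2}\sqrt t,\ 2a/\delta\}$, then
\[
P_t\one_{\{g<r\}}(y)\ge\tfrac12e^{-4/\delta}\,e^{-(1+4\delta)a/4}.
\]
\end{proposition}

\begin{proof}
Let $\zeta=(a+4/\delta)/r$, so that $\zeta\le\delta$, and start the flow from $u_0=-\zeta g_+$. By (a) and $(D)$, $u_t(x)\ge-\zeta\kappa\sqrt t$. By (b),
\begin{align*}
-u_t(y)&\le\Big(\frac{\sqrt a}2+\sqrt{1+\zeta\kappa\sqrt t}\Big)^2\le(1+\delta)\frac a4+\frac2\delta(1+\zeta\kappa\sqrt t)\\
&\le(1+2\delta)\frac a4+\frac2\delta+1=:b .
\end{align*}
Since $\zeta r\ge b+1$, part (c) yields
\[
e^{-(1+\zeta)b}\le P_t\one_{\{g<r\}}(y)+e^{-(1+\zeta)(b+1)}.
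\]
It remains to note that $(1+\delta)b\le(1+4\delta)a/4+4/\delta$.
\end{proof}

Take $\delta=\frac12$ and $t_r=(r/32\kappa)^2$. We obtain $c_1>0$, depending only on $\kappa$, such that for large $r$,
\begin{equation}\label{eq:hit}
P_{t_r}\one_{\{g<r\}}(y)\ge c_1\qquad\text{if }[g]\le1,\ g(x)\le0,\ \rho(x,y)\le12r .
\end{equation}

\section{Volume growth}\label{sec:vol}

\subsection{Cutoff functions}

A supremum of functions with $[f]\le1$ need not have controlled gradient. The usual soft maximum does, however many functions are involved.

\begin{lemma}\label{lem:soft}
Let $f_i$ be countably many functions with $[f_i]\le1$, all vanishing at one vertex. Let $\pi_i>0$ and $\sum\pi_i=1$. Then $F=\log\sum_i\pi_ie^{f_i}$ satisfies $[F]\le2$.
\end{lemma}

\begin{proof}
Fix $x$ and put $a_i=\pi_ie^{f_i(x)-F(x)}$, so that $\sum a_i=1$. For $y\sim x$ we have $\nabla_{xy}F=\log\sum a_ie^{\nabla_{xy}f_i}$ and $|\nabla_{xy}f_i|\le1$. Therefore
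\[
\sum a_i\nabla_{xy}f_i\le\nabla_{xy}F\le\sum a_i(e^{\nabla_{xy}f_i}-1)\le2\sum a_i|\nabla_{xy}f_i| .
\]
So $(\nabla_{xy}F)^2\le4\sum a_i(\nabla_{xy}f_i)^2$, and $\Gamma(F)(x)\le4\sum a_i\Gamma(f_i)(x)\le4$.
\end{proof}

\begin{lemma}\label{lem:cover}
Assume $(D)$. There are $N,s_0\ge1$, depending only on $\kappa$, such that
\begin{equation}\label{eq:cover}
\text{for $s\ge s_0$, every ball of radius $2s$ is covered by $N$ balls of radius $s$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $N>\max\{1,1/c_1\}$ and let $r\ge\log N$ be large. Suppose that $x_1,\dots,x_N\in B(y,12r)$ have mutual distances greater than $6r$. For $i\ne j$ choose $f_{ij}$ with
\[
[f_{ij}]\le1,\qquad f_{ij}(x_i)=0,\qquad f_{ij}+f_{ji}=6r .
\]
Put $g_i=\frac12\log\big(\frac1{N-1}\sum_{j\ne i}e^{f_{ij}}\big)$. Then $[g_i]\le1$ and $g_i(x_i)=0$. On the set $\{g_i<r\}$ we have $f_{ij}<2r+\log N\le3r$ for all $j\ne i$, so these $N$ sets are disjoint. Now \eqref{eq:hit} gives $Nc_1\le P_{t_r}1(y)=1$, a contradiction. Hence a maximal $6r$-separated subset of $B(y,12r)$ has fewer than $N$ points.
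\end{proof}

\begin{lemma}\label{lem:sigma}
Assume \eqref{eq:cover}. For each $x$ there is a function $\sigma=\sigma_x\ge0$ with
\[
[\sigma]\le1,\qquad\sigma(x)=0,\qquad\rho(x,\cdot)\le4\sigma+C,
\]
where $C$ depends only on $N$ and $s_0$. In particular $\{\sigma<r\}\subset B(x,5r)$ for $r\ge C$.
\end{lemma}

\begin{proof}
For $k\ge0$, cover $B(x,2^ks_0)$ by balls $B(z_{kj},s_0)$, $1\le j\le N^k$. Choose $f_{kj}$ with $[f_{kj}]\le1$, $f_{kj}(x)=0$ and $f_{kj}(z_{kj})=\rho(x,z_{kj})$. Set
\[
F=\log\sum_{k,j}2^{-k-1}N^{-k}e^{f_{kj}} .
\]
Given $y$, let $k$ be minimal with $\rho(x,y)\le2^ks_0$. For some $j$ we have $f_{kj}(y)\ge\rho(x,y)-2s_0$. So
\[
F(y)\ge\rho(x,y)-2s_0-(k+1)\log(2N)\ge\tfrac12\rho(x,y)-C .
\]
Take $\sigma=F_+/2$ and use Lemma \ref{lem:soft}.
\end{proof}

\subsection{Volume doubling}

\begin{theorem}\label{th:dv}
Under $CD(\infty,0)$, the properties $(D)$ and $(DV)$ are equivalent, with constants depending only on each other.
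\end{theorem}

\begin{proof}
Assume $(D)$. For large $r$, \eqref{eq:hit} with $g=\sigma_x$ gives $P_{t_r}\one_{B(x,5r)}\ge c_1$ on $B(x,10r)$. Summing against $\mu$ and using the symmetry of $p_t$, we get $c_1V(x,10r)\le V(x,5r)$.

Conversely, assume $(DV)$, and let constants depend on those in $(DV)$. Comparing volumes of disjoint balls gives \eqref{eq:cover}, so $\sigma=\sigma_x$ is available. We use Davies' weighted $\ell^2$ estimate \cite{Da}. Let $\varphi$ be bounded with $[\varphi]\le1$, let $h$ be finitely supported, and put $v=e^\varphi P_\tau h$. Then
\begin{align*}
\partial_\tau\|v\|_2^2&=-\sum_{y,z}\omega_{yz}\nabla_{yz}(e^\varphi v)\nabla_{yz}(e^{-\varphi}v)\\
&\le\sum_{y,z}\omega_{yz}(\cosh\nabla_{yz}\varphi-1)(v(y)^2+v(z)^2)\le4[\varphi]^2\|v\|_2^2 .
\end{align*}
Let $t\ge\max\{\tau,1\}$ and $r=r_0\sqrt t$. Take $h=\one_{B(x,r)}/V(x,r)$ and $\varphi=\min\{\sigma,k\}/r$, and let $k\to\infty$. This gives $\|e^{\sigma/r}P_\tau h\|_2\le CV(x,r)^{-1/2}$. By doubling and Lemma \ref{lem:sigma}, $\|\sigma e^{-\sigma/r}\|_2\le CrV(x,r)^{1/2}$. Hence $\langle h,P_\tau\sigma\rangle=\langle P_\tau h,\sigma\rangle\le Cr$.

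The left side is the mean of $P_\tau\sigma$ over $B(x,r)$, and $[P_\tau\sigma]\le1$. So $P_\tau\sigma(x)\le Cr$. Finally, if $[f]\le1$, then $|f-f(x)|\le4\sigma+C$, whence $|P_\tau f(x)-f(x)|\le C\sqrt t$.
\end{proof}

From now on we assume $(D)$. Iterating $(DV)$, we find $\nu\ge1$ such that
\begin{equation}\label{eq:vol}
V(x,R)\le C\Big(1+\frac{R+\rho(x,y)}r\Big)^\nu V(y,r)\qquad(R>0,\ r\ge r_0).
\end{equation}

\subsection{The Bishop--Gromov inequality}

\begin{proof}[Proof of Theorem \ref{th:A}, part 1)]
By Lemma \ref{lem:lin}, $(D)$ holds with $\kappa$ depending only on $n$. Fix $x$ and write $\rho=\rho(x,\cdot)$. Let $u_t$ be the modified flow started from $u_0=-\sigma_x/2$.

\emph{Step 1: bounds for $u_t$.} We have $u_1(x)\ge-\kappa/2$, and $\partial_tu\ge\Delta u\ge-n/(2t)$ by Proposition \ref{pro:flow}(e). So $1-u_t(x)\le C\log t$ for $t\ge2$, and part (b) gives
\begin{equation}\label{eq:ulow}
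-u_t\le\Big(\frac{\rho}{2\sqrt t}+C\sqrt{\log t}\Big)^2 .
\end{equation}
Given $y$, choose $f$ with $[f]\le1$, $f(x)=0$ and $f(y)=\rho(y)$. Then $f\le4\sigma_x+C$, so $u_0\le C-f/8$. Part (d) and $(D)$ give, for $t\ge1$ and at every $y$,
\begin{equation}\label{eq:uup}
u_t\le-\frac\rho8+\frac t{64}+C\sqrt t .
\end{equation}

\emph{Step 2: an almost monotone quantity.} For $0<\gamma\le1$ and $a>0$ put
\[
\psi(s)=\frac1{1+e^{-\gamma(s+a)}},\qquad M(t)=\sum_y\psi(u_t(y))\mu(y).
\]
Locally uniformly in $t$, both $\psi(u_t)$ and $\psi'(u_t)$ are bounded by a multiple of $e^{-\gamma\rho/8}$, which is summable by \eqref{eq:vol}. So we may differentiate and sum by parts:
\[
M'=\frac12\sum_{y,z}\omega_{yz}\Big(-\nabla_{yz}\psi'(u)\,\nabla_{yz}u+\psi'(u(y))(\nabla_{yz}u)^2\Big).
\]
Since $|\psi''|\le\gamma\psi'$ and $|\nabla_{yz}u|\le\frac12$, we have
\[
|\nabla_{yz}\psi'(u)|\le\gamma|\nabla_{yz}\psi(u)|,\qquad\psi'(u(y))|\nabla_{yz}u|\le e^{\gamma/2}|\nabla_{yz}\psi(u)| .
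\]
Moreover $\nabla_{yz}\psi(u)\nabla_{yz}u\ge0$ and $\gamma+e^{\gamma/2}\le1+2\gamma$. Summing by parts again and using (e), we obtain
\begin{equation}\label{eq:mono}
M'\le(1+2\gamma)\sum_y\psi(u)(-\Delta u)\mu\le(1+2\gamma)\frac n{2t}M .
\end{equation}

\emph{Step 3: the case $r\le R\le2r$.} Let $\gamma=\sqrt{\log r/r}$ and $w=K\gamma r$, where $K=K(n)$ is a large constant. Take $r$ so large that $w\le r/2$. Put
\[
t_1=4r,\qquad t_2=t_1\Big(\frac{R+w}{r-w}\Big)^2,\qquad a=\frac{(r-w)^2}{4t_1}=\frac{(R+w)^2}{4t_2}.
\]
Then $4r\le t_2\le144r$. On $B(x,R)$, \eqref{eq:ulow} gives
\[
u_{t_2}+a\ge\frac{(R+w)^2-R^2}{4t_2}-C\gamma r\ge\frac w{288}-C\gamma r\ge\frac w{300}.
\]
Since $a\le(r-w)/16$, \eqref{eq:uup} gives everywhere
\[
u_{t_1}+a\le-\frac{\rho-r}8-\frac w{16}+C\sqrt r\le-\frac{\rho-r}8-\frac w{32}.
\]
Now $\gamma w=K\log r$ and $\gamma r\ge1$. For large $K$, the last two displays and \eqref{eq:vol} therefore yield
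\begin{gather*}
M(t_2)\ge\Big(1-\frac1r\Big)V(x,R),\\
M(t_1)\le V(x,r)+r^{-K/32}\sum_{\rho>r}e^{-\gamma(\rho-r)/8}\mu\le\Big(1+\frac1r\Big)V(x,r).
\end{gather*}
Integrating \eqref{eq:mono} from $t_1$ to $t_2$, we conclude that
\[
\frac{V(x,R)}{V(x,r)}\le\frac{r+1}{r-1}\Big(\frac{R+w}{r-w}\Big)^{(1+2\gamma)n}\le(1+C\gamma)\Big(\frac Rr\Big)^n .
\]

For general $R$, apply this at the radii $2^kr$. The errors satisfy
\[
\sum_{k\ge0}\sqrt{\frac{\log(2^kr)}{2^kr}}\le C\sqrt{\frac{\log r}r},
\]
and \eqref{eq:bg} follows.
\end{proof}

\section{Gaussian estimate}\label{sec:gauss}

\subsection{Upper bounds}

Write $M_x(t)=\sup_zp_t(x,z)$. This function is non-increasing in $t$, and $M_x(0)=1/\mu(x)$.

\begin{proposition}\label{pro:diag}
For large $T$,
\[
M_x(T)\le\frac C{V(x,\sqrt T)}+\frac{Ce^{-cT}}{\mu(x)}.
\]
\end{proposition}

\begin{proof}
Write $M=M_x$ and $W=V(x,\sqrt T)$. We claim that there is $C_2$ such that, for $4r_0^2\le\tau\le t\le T$,
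\begin{equation}\label{eq:halve}
M(t)W>C_2(T/\tau)^{\nu/2}\quad\Longrightarrow\quad M(t-\tau)\ge2M(t).
\end{equation}
Suppose $M(t-\tau)<2M(t)$, and choose $y$ with $p_t(x,y)>M(t-\tau)/2$. By Lemma \ref{lem:lin}, $[p_t(x,\cdot)]\le M(t-\tau)/\sqrt{2\tau}$. Hence $p_t(x,\cdot)\ge M(t)/7$ on $B(y,\sqrt\tau/2)$. By \eqref{eq:c1},
\[
\tfrac17M(t)V(y,\sqrt\tau/2)\le P_t\one_{B(y,\sqrt\tau/2)}(x)\le Ce^{-\rho(x,y)/\sqrt T}.
\]
By \eqref{eq:vol}, $W\le C(T/\tau)^{\nu/2}(1+\rho(x,y)/\sqrt T)^\nu V(y,\sqrt\tau/2)$. These two bounds prove \eqref{eq:halve}.

Choose $\beta>0$ with $\beta\sum_{k\ge0}4^{-k/\nu}\le\frac12$. Put $J=\lfloor T/(8r_0^2)\rfloor$ and $\tau_k=\max\{4r_0^2,\beta T4^{-k/\nu}\}$. Then $\sum_{k<J}\tau_k\le T$ and $(T/\tau_k)^{\nu/2}\le2^k\beta^{-\nu/2}$. If $M(T)W>C_2\beta^{-\nu/2}$, then \eqref{eq:halve} gives by induction
\[
M(T-\tau_0-\dots-\tau_{k-1})\ge2^kM(T)\qquad(k\le J).
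\]
In that case $M(T)\le2^{-J}/\mu(x)$.
\end{proof}

Given $x,y$, choose $f$ with $[f]\le1$, $f(x)=0$ and $f(y)=\rho(x,y)$. For any level $a$, the semigroup property gives
\begin{equation}\label{eq:split}
p_{t_1+t_2}(x,y)\le M_y(t_2)\,P_{t_1}\one_{\{f\ge a\}}(x)+M_x(t_1)\,P_{t_2}\one_{\{f<a\}}(y).
\end{equation}

\begin{proof}[Proof of the upper bound in $(G)$]
Let $\delta>0$ be small, $t$ large, and $\rho=\rho(x,y)\le\delta^2t$. Use \eqref{eq:split} with $t_1=\delta^2t$, $t_2=t-t_1$ and $a=\delta\rho$. Apply \eqref{eq:c3} to $f$ with $h=\delta\rho$ and time $t_1$, and to $-f$ with $h=(1-\delta)\rho$ and time $t$. Both probabilities in \eqref{eq:split} are then at most $C_\delta e^{-(1-4\delta)\rho^2/(4t)}$.

By Proposition \ref{pro:diag} and \eqref{eq:vol},
\[
M_x(t_1)+M_y(t_2)\le C_\delta\Big(\frac{(1+\rho/\sqrt t)^\nu}{V(x,\sqrt t)}+\frac{e^{-c\delta^2t}}{\min\{\mu(x),\mu(y)\}}\Big).
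\]
The polynomial factor is at most $C_\delta e^{\delta\rho^2/(4t)}$. Now choose $\delta$ in terms of $\varepsilon$.
\end{proof}

\subsection{Lower bounds}

For a finite set $B$, let $P^B_t$ and $p^B_t\le p_t$ be the semigroup and kernel with zero values outside $B$. For $U\subset B$ and $y\in B$, the maximum principle on $B$ gives
\begin{equation}\label{eq:kill}
P_t\one_U(y)-P^B_t\one_U(y)\le\sup_{\tau\le t,\ z\notin B}P_\tau\one_U(z),
\end{equation}
where an empty supremum is $0$. The next lemma is an overlap argument; a similar one is used in \cite{GHH}.

\begin{lemma}\label{lem:near}
There is $A_1$ such that, if $r$ is large and $B\supset B(x,A_1r)$, then $p^B_{32r^2}(y,z)\ge c/V(x,r)$ for all $y,z\in B(x,r)$.
\end{lemma}

\begin{proof}
Let $s=16r^2$. By Lemma \ref{lem:lin} and duality,
\[
\|p_s(y,\cdot)-p_s(z,\cdot)\|_1\le\rho(y,z)/\sqrt{2s}\le\tfrac12 .
\]
So $\min\{p_s(y,\cdot),p_s(z,\cdot)\}$ has mass at least $\frac34$. By Lemma \ref{lem:sigma} and $(D)$, $P_s(\rho(x,\cdot))(y)\le C_3r$. Hence at least $\frac58$ of this mass lies in $U=B(x,8C_3r)$.

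By \eqref{eq:c1} we can choose $A_1\ge8C_3$ so that the right side of \eqref{eq:kill}, with $t=s$, is at most $\frac18$. Then $\phi=\min\{p^B_s(y,\cdot),p^B_s(z,\cdot)\}$ has mass at least $\frac38$ in $U$. By Cauchy--Schwarz,
\[
p^B_{2s}(y,z)\ge\sum_U\phi^2\mu\ge\frac9{64\,\mu(U)}\ge\frac c{V(x,r)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:dir}
Let $0<\Lambda<1$ and $0<\theta\le\theta'$. If $R$ is large and $B=B(x,R)$, then
\[
p^B_t(y,z)\ge\frac c{V(x,R)}\qquad\text{for }y,z\in B(x,\Lambda R),\quad\theta R^2\le t\le\theta'R^2 .
\]
\end{proposition}

\begin{proof}
Choose $0<\xi<\min\{\Lambda,1-\Lambda\}$ with $A_1\xi\le1$ and $64\xi^2\le\theta$. Then choose $\delta\in(0,\frac12)$ with
\[
(1+4\delta)\Lambda^2<(1-2\delta)(1-\xi)^2 .
\]
Put $U=B(x,\xi R)$ and $s=\beta R^2$, where $\beta$ is small and $R$ is large in terms of $\beta$. Apply Proposition \ref{pro:hit} with $g=\sigma_x$ and $r=\xi R/5$, and bound the right side of \eqref{eq:kill} by \eqref{eq:c3}. For $y\in B(x,\Lambda R)$ this gives
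\[
P^B_s\one_U(y)\ge\tfrac12e^{-4/\delta}e^{-(1+4\delta)\Lambda^2/(4\beta)}-C_\delta e^{-(1-2\delta)(1-\xi)^2/(4\beta)} .
\]
So there is $\beta_0\le\theta/4$ such that $P^B_s\one_U\ge c$ on $B(x,\Lambda R)$ for all $\beta\in[\beta_0/2,\beta_0]$ and all large $R$.

Since $U\subset B(x,\Lambda R)$, we may iterate this bound a bounded number of times. Thus it holds, with a smaller $c$, for all $s\in[\theta R^2/4,\theta'R^2]$. Write $t=2s+32\xi^2R^2$ with $s$ in this range. Then
\[
p^B_t(y,z)\ge P^B_s\one_U(y)\cdot\min_{U\times U}p^B_{32\xi^2R^2}\cdot P^B_s\one_U(z),
\]
and Lemma \ref{lem:near} finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in $(G)$]
Let $\delta>0$ be small, and let $A$ be large in terms of $\delta$ and $\kappa$. Suppose $t$ is large and $\rho=\rho(x,y)\le\delta^2(1-\delta)^2t/10$. Put
\[
\rho_k=\delta^k\rho,\qquad t_k=\delta^k(1-\delta)^2t,
\]
and let $J\ge0$ be the first index with $\rho_J\le A\sqrt t$.

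For $k<J$ we have $A\sqrt t<\rho_k\le\delta^2t_k/10$. So Proposition \ref{pro:hit} applies at time $t_k$, with $g=\sigma_x$ and $r=\rho_{k+1}/5$, at every $z\in B(x,\rho_k)$. Since $\rho_k^2/t_k\ge A^2$, its prefactor can be absorbed in the exponent:
\[
P_{t_k}\one_{B(x,\rho_{k+1})}(z)\ge e^{-(1+5\delta)\rho_k^2/(4t_k)} .
\]
The remaining time $t'=t-\sum_{k<J}t_k$ lies in $[\delta t,t]$. Proposition \ref{pro:dir} with $R=2A\sqrt t$, together with \eqref{eq:vol}, gives $p_{t'}(z,x)\ge c/V(x,\sqrt t)$ for $z\in B(x,\rho_J)$. Multiplying these bounds, we get
\[
p_t(y,x)\ge\frac c{V(x,\sqrt t)}\exp\Big(-\frac{1+5\delta}{(1-\delta)^3}\cdot\frac{\rho^2}{4t}\Big).
\]
Now choose $\delta$ in terms of $\varepsilon$.
\end{proof}

\subsection{Poincar\'e and Harnack inequalities}

\begin{proof}[Proof of $(P)$]
We follow Kusuoka and Stroock \cite{KS}. Let $B=B(x,2R)$ and $t=R^2$. Let $\Delta^N$ be the Laplacian of the weighted subgraph induced on $B$, and $p^N$ its heat kernel. Then $p^N\ge p^B$. Since $1-e^{-s}\le s$, the spectral theorem gives
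\begin{align*}
\sum_{y,z\in B}p^N_t(y,z)(f(y)-f(z))^2\mu(y)\mu(z)&=2\langle f-e^{t\Delta^N}f,f\rangle\\
&\le t\sum_{y,z\in B}\omega_{yz}(f(y)-f(z))^2 .
\end{align*}
By Proposition \ref{pro:dir} and doubling, $p^N_t\ge c/V(x,R)$ on $B(x,R)\times B(x,R)$. So the left side is at least $2c\sum_{B(x,R)}|f-\bar f|^2\mu$.
\end{proof}

\begin{proof}[Proof of $(\mathcal H)$]
We use balayage, as in Barlow and Hambly \cite{BH}. Put $\Lambda=(1+\eta)/2$, $K=B(x,\Lambda R)$, $W=V(x,R)$ and $h=(1-\eta)R/4$.

Define $v$ to equal $u$ on $K$, to vanish outside $B$, and to solve the heat equation in $B\setminus K$ with zero initial values there. The maximum principle gives $0\le v\le u$ on $B$ and its neighbors. The function $k=(\partial_t-\Delta)v$ vanishes on $B\setminus K$, and for $z\in K$,
\[
k(t,z)=\sum_{z'\sim z,\ z'\notin K}q(z,z')(u-v)(t,z')\ge0 .
\]
If $k(t,z)\neq0$, then $\rho(x,z)>\Lambda R-1$, so $z$ is at distance at least $h$ from $B(x,\eta R)$. By Duhamel's formula, for $y\in K$,
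\[
u(t,y)=\sum_{z\in K}p^B_t(y,z)u(0,z)\mu(z)+\int_0^t\sum_{z\in K}p^B_{t-\tau}(y,z)k(\tau,z)\mu(z)\,d\tau .
\]
Let $S=\sum_Ku(0,\cdot)\mu+\int_0^{\theta_2R^2}\sum_Kk\mu\,d\tau$. Proposition \ref{pro:dir} gives $u\ge cS/W$ on $Q^+$.

To prove $u\le CS/W$ on $Q^-$, it suffices to show that $p_s(y,z)\le C/W$ for $y,z\in B$ whenever $s\ge\theta_1R^2$ or $\rho(y,z)\ge h$. Put $s_*=h/(2\kappa+2e)$, which is a fixed multiple of $R$. If $c_0$ is small, then Proposition \ref{pro:diag}, \eqref{eq:vol} and \eqref{eq:atom} give
\begin{equation}\label{eq:Mloc}
M_y(s/2)\le C(1+R/\sqrt s)^\nu/W\qquad(y\in B,\ s\ge s_*).
\end{equation}
This settles the case $s\ge\theta_1R^2$.

Now let $\rho(y,z)\ge h$. If $s\ge s_*$, apply \eqref{eq:split} with equal times and $a=\rho(y,z)/2$. By \eqref{eq:c1} and \eqref{eq:Mloc},
\[
p_s(y,z)\le C(1+R/\sqrt s)^\nu e^{-h/(2\sqrt s)}/W\le C/W .
\]
If $s\le s_*$, then \eqref{eq:c2} gives $p_s(y,z)\mu(z)\le e^{-h/2}$. By \eqref{eq:atom}, $p_s(y,z)\le1/W$ provided $c_0\le(1-\eta)/8$.
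\end{proof}

Together with Theorem \ref{th:dv}, this proves Theorem \ref{th:B}. Part 2) of Theorem \ref{th:A} follows from Theorem \ref{th:B} and Lemma \ref{lem:lin}.

\section{Examples}\label{sec:ex}

Expanding the definition of $\Gamma_2$ gives
\begin{align*}
\Gamma_2(f)(x)={}&\tfrac14\sum_{y,z}q(x,y)q(y,z)(\nabla_{yz}f-\nabla_{xy}f)^2+\tfrac12(\Delta f(x))^2\\
&-\tfrac14\sum_yq(x,y)(\Deg(x)+\Deg(y))(\nabla_{xy}f)^2 .
\end{align*}
Keeping only the terms $z=x$ in the first sum, we obtain
\begin{equation}\label{eq:g2}
\Gamma_2(f)(x)\ge\tfrac12(\Delta f(x))^2+\sum_yq(x,y)\Big(q(y,x)-\frac{\Deg(x)+\Deg(y)}4\Big)(\nabla_{xy}f)^2 .
\end{equation}
In each family below the mesh is bounded above and below uniformly, so we do not normalize it.

\begin{example}[The exponent $n$ is attained]\label{ex:1}
Let $n\ge2$ and $\beta=n/2$. On $\{0,\dots,M\}$ take
\[
q(k,k+1)=k+\beta,\qquad q(k,k-1)=k,\qquad\mu(k)=\binom{k+\beta-1}k .
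\]
Put $X=(k+\beta)\nabla_{k,k+1}f$ and $Y=k\nabla_{k-1,k}f$, with $X=0$ at $k=M$ and $Y=Y^2/k=0$ at $k=0$. Then $\Delta f(k)=X-Y$. The bracket in \eqref{eq:g2} is at least $(1-\beta)/2$ for the upward edge and at least $(\beta-1)/2$ for the downward edge. By Cauchy--Schwarz, $X^2/(k+\beta)\le Y^2/k+(X-Y)^2/\beta$. Hence
\[
\Gamma_2(f)(k)\ge\frac{(X-Y)^2}2-\frac{\beta-1}2\Big(\frac{X^2}{k+\beta}-\frac{Y^2}k\Big)\ge\frac{(\Delta f(k))^2}{n},
\]
so $CD(n,0)$ holds.

The function $f(k)=2\sqrt{k+\beta}$ has $[f]\le1$. Conversely, $[f]\le1$ implies that every increment is at most $\sqrt2$, and that $f(j+1)-f(j-1)\le2/\sqrt j$ for $0<j<M$. Thus $\ell\asymp1$ and $\rho(0,k)=2\sqrt k+O(1)$, uniformly in $M$. Since $\sum_{j\le k}\mu(j)=\binom{k+\beta}k$, we obtain
\[
\frac{V(0,R)}{V(0,r)}=\big(1+O(1/r)\big)\Big(\frac Rr\Big)^n\qquad(1\le r\le R\le\sqrt M).
\]
As $M$ is arbitrary, \eqref{eq:bg} is asymptotically an equality on this family.
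\end{example}

\begin{example}[The thresholds are needed]\label{ex:2}
Let $G=K_N\times\mathbb Z$ and $\mu\equiv1$, with weight $1/N$ on the edges of the complete graph $K_N$ and weight $1$ on those of $\mathbb Z$. On $K_N$, let $g$ be $f$ minus its mean and let $s^2$ be the variance of $f$. Then
\[
\Delta f=-g,\qquad\Gamma(f)=\tfrac12(s^2+g^2),\qquad\Gamma_2(f)=\tfrac34s^2+\tfrac14g^2 .
\]
So $K_N$ satisfies $CD(4,0)$, and $\mathbb Z$ satisfies $CD(2,0)$ by \eqref{eq:g2}. Dimensions add under Cartesian products \cite{LP}, so $G$ satisfies $CD(6,0)$. Also $\sqrt{2/3}\,d\le\rho\le2\sqrt2\,d$. Theorem \ref{th:A} therefore applies uniformly in $N$, although the degree tends to infinity and the smallest weight tends to zero.

The volume of a ball grows from $1$ to at least $N$ between the radii $\frac12$ and $3$. Hence doubling is not uniform at all scales. Next, $p_t(x,x)V(x,\sqrt t)\ge cNe^{-t}$ for $t\ge9$, so the second term in $(G)$ cannot be omitted.

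Finally, fix $a_0\in K_N$ and let $b>0$ solve $\cosh b=\frac32$. The function
\[
u(a,k)=\cosh(bL)+(N\one_{\{a=a_0\}}-1)\cosh(bk)
\]
is harmonic, and it is non-negative for $|k|\le L$. For $a\ne a_0$ we have $u(a_0,0)\ge Ne^{-bL}u(a,0)$. So no uniform Harnack inequality holds at the scale $R=c\log N$ for small $c$, whereas \eqref{eq:atom} holds for $R\ge C\log N$. Condition \eqref{eq:atom} is thus optimal up to the value of $c_0$.
\end{example}

\begin{example}[$CD(\infty,0)$ alone is not enough]
On $\mathbb Z$ take $q(k,k+1)=2$, $q(k,k-1)=1$ and $\mu(k)=2^k$. The rates are translation invariant, which gives $\Gamma_2\ge0$, but the volume grows exponentially. So the equivalent conditions in Theorem \ref{th:B} are not automatic.
\end{example}

\end{document}
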